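\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{definition}[subsection]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\F{\mathbb{F}}
\def\E{\mathbb{E}}

\begin{document}

\title[Maximal number of 3APs in dense sets]{On the maximal number of three-term progressions in dense sets of residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Green and Sisask showed that if $N$ is prime and $n \leq cN$, where $c$ is a very small unspecified constant, then $n$ residues modulo $N$ contain at most $\lceil n^2/2\rceil$ three-term progressions, and they found all the extremal sets. We show that for large $N$ one may take $c = 1/500$. No constant larger than $1/3$ is admissible. We also show that a set of any density $\alpha$ contains at most
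\[ \big(\alpha^3 + \tfrac{7}{12}\alpha^2(1-\alpha)^2 + o(1)\big)N^2 \]
such progressions. Both proofs compress a subset of the circle to a monotone Boolean function.
\end{abstract}

\maketitle

\section{Introduction}

For a finite subset $A$ of $\Z$ or of $\Z/N\Z$, let $T_3(A)$ be the number of pairs $(x,d)$ with $x, x+d, x+2d \in A$. We call these three-term progressions (3APs), allowing $d=0$. Throughout the paper $N$ is a prime. We are interested in $M_3(n,N)$, the largest value of $T_3(A)$ over sets $A \subseteq \Z/N\Z$ of size $n$. Croot \cite{croot} proved that $M_3(\lfloor \alpha N\rfloor,N)/N^2$ has a limit $M_3(\alpha)$ as $N \to \infty$, and that the corresponding minimum has a limit $m_3(\alpha)$.

Green and Sisask \cite{gs} solved the problem in the integers, and for sparse sets of residues. The answer involves the following sets.

\begin{definition}[Standard sets]
For integers $k,m \geq 0$ put
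\[ E(k,m) := \{-k,-k+1,\dots,k\} \cup \{\pm(k+2i) : 1 \leq i \leq m\},\]
and let $F(k,m)$ be $E(k,m)$ with its least element removed. A subset of $\Z$ or of $\Z/N\Z$ is \emph{standard} if it is an affine image of one of these sets.
\end{definition}

\begin{theorem}[Green--Sisask]\label{gsthm}
There is an absolute constant $c>0$ for which the following holds. Let $A$ be a set of $n$ integers, or a set of $n \leq cN$ elements of $\Z/N\Z$. Then $T_3(A) \leq \lceil n^2/2\rceil$, with equality exactly when $A$ is standard.
\end{theorem}

They also observed that $c$ cannot exceed $1/3$. Their proof combines repeated use of the Balog--Szemer\'edi--Gowers theorem with a rectification lemma. The value of $c$ which it gives is extremely small, and was not computed. Later work has treated other linear equations in the integers \cite{aaronson,lp,rsxzz} and progressions in general finite abelian groups \cite{chase}, but we know of no improvement to the range in Theorem \ref{gsthm}. Our main result provides one.

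\begin{theorem}[Maximal number of 3APs]\label{mainthm}
Let $N$ be a sufficiently large prime and let $n \leq N/500$. Then $M_3(n,N) = \lceil n^2/2\rceil$, and the sets attaining this maximum are the standard ones.
\end{theorem}

\begin{corollary}
If $\alpha \leq 1/500$ then $M_3(\alpha) = \alpha^2/2$.
\end{corollary}

We expect the corollary to hold for all $\alpha \leq 1/3$, but we have not been able to prove this. At larger densities Pollard's theorem \cite{pollard} (see also \cite{lev}) gives $M_3(\alpha) \leq 3\alpha^2/4$ for $\alpha \leq 2/3$. Our second result improves that bound throughout its range.

\begin{theorem}[All densities]\label{allthm}
If $A \subseteq \Z/N\Z$ has size $\alpha N$ then
\[ \Big|\frac{T_3(A)}{N^2} - \alpha^3\Big| \leq \frac{7}{12}\alpha^2(1-\alpha)^2 + o(1),\]
uniformly in $A$ as $N \to \infty$. In particular $\frac12\alpha^2 \leq M_3(\alpha) \leq \frac{16}{27}\alpha^2$ for all $\alpha \leq 1/3$.
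\end{theorem}

The proofs take place on the circle, which has an element of order two. We repeatedly replace a set $X$ by the images of $X \cup (X+\frac12)$ and $X \cap (X+\frac12)$ under doubling. Ju \cite{ju} recently used the same pair of operations, and the same passage to the circle, to find the largest density of a set with $A + A - 2\cdot A \neq \Z/N\Z$. That argument follows a single branch of the resulting binary tree. We need a counting version which keeps every branch, so that the tree becomes a monotone Boolean function. We show that either two consecutive variables of this function are strongly biased, in which case a direct count gives the sharp bound, or else Fourier analysis gives a strictly smaller one.

Some comments on the remaining densities are collected in \S\ref{remarks-sec}.

\section{Compressions on the circle}

In this section we move the problem to $\T := \R/\Z$ and set up the compression. We write $|X|$ for the measure of $X \subseteq \T$, and put $r\cdot X := \{rx : x \in X\}$, $t_+ := \max(t,0)$ and $[k] := \{1,\dots,k\}$. Define
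\begin{align*}
T(X,Y,Z) &:= \iint 1_X(x)1_Y(y)1_Z(2y-x)\,dx\,dy,\\
\Lambda(X,Y,Z) &:= \iint 1_X(x)1_Y(x+z)1_Z(z)\,dx\,dz,
\end{align*}
and $T(X) := T(X,X,X)$. Each form is at most the product of the measures of any two of its arguments. A \emph{dyadic set of depth $d$} is a union of \emph{cells} $[i2^{-d},(i+1)2^{-d})$.

For $A \subseteq \Z/N\Z$ let $A^* := \bigcup_{a \in A}[a/N,(a+1)/N) \subseteq \T$. The first lemma is a known device; compare \cite{cs,croot} and \cite[Lemma 3.1]{ju}.

\begin{lemma}[Passing to the circle]\label{transfer}
Every $A \subseteq \Z/N\Z$ has a dilate $B$ with $T(B^*) = T_3(A)/N^2 + o(1)$, uniformly in $A$ as $N \to \infty$.
\end{lemma}
\proof Let $N^2\nu(t)$ be the number of solutions to $x+z-2y=t$ in $A$. With normalised Fourier coefficients,
\[ \nu(t) = \sum_r \widehat{1_A}(r)^2\,\widehat{1_A}(-2r)e^{2\pi i rt/N}.\]
Fix $\delta>0$. At most $\delta^{-2}$ values of $r$ have $|\widehat{1_A}(-2r)| > \delta$. For large $N$ the pigeonhole principle gives $t \neq 0$ with $\|rt/N\| \leq \delta$ for all of them, and then $\nu(\pm t) = \nu(0)+O(\delta)$ by Parseval's identity. For $B := t^{-1}\cdot A$ we have $T(B^*) = \frac14\nu(-t)+\frac12\nu(0)+\frac14\nu(t)$.\endproof

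For $x,y,z \geq 0$ let $R(x,y,z)$ be the area of
\[ \{(s,t) \in \R^2 : |s| \leq x/2,\ |s+t| \leq y/2,\ |t| \leq z/2\}.\]
This is a symmetric function, equal to $xz - \frac14(x+z-y)_+^2$ when $y$ is the largest variable. In particular $R(x,y,x)$ equals $x^2$ for $2x \leq y$, and $xy-y^2/4$ otherwise.

\begin{lemma}[Properties of $R$]\label{riesz}
The following hold.
\begin{enumerate}
\item[(i)] If $|X|+|Y|+|Z| \leq 2$ then $\Lambda(X,Y,Z) \leq R(|X|,|Y|,|Z|)$.
\item[(ii)] $2R(x,y,z) \leq R(x,y,x)+R(z,y,z)$.
\item[(iii)] The function $x \mapsto R(x,y,x)$ is convex, with derivative at most $y$.
\item[(iv)] $R(x,2y,x)+R(y,2x,y) = 2xy$.
\end{enumerate}
\end{lemma}
\proof Part (i) is the Riesz--Sobolev inequality on the circle. It follows from the continuous form of Pollard's theorem \cite[Theorem 1.1]{tao}, which states that
\[ \int \min(1_X * 1_Z,t) \geq t\min(|X|+|Z|-t,1) \qquad (0 \leq t \leq \min(|X|,|Z|)).\]
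Indeed we may assume by symmetry that $Y$ is the largest set, and we may assume that $t := (|X|+|Z|-|Y|)/2$ is positive. Then
\[ \Lambda(X,Y,Z) \leq t|Y| + \int (1_X*1_Z-t)_+ \leq |X||Z|-t^2.\]
Part (ii) holds because centred intervals $I,J$ are nested, so that $(1_I-1_J)(s)(1_I-1_J)(t) \geq 0$. Parts (iii) and (iv) are read off from the formula for $R(x,y,x)$.\endproof

For $X \subseteq \T$ put
\[ X_0 := 2\cdot X, \qquad X_1 := 2\cdot\big(X \cap (X+\tfrac12)\big).\]
Thus $1_{X_0}(w)+1_{X_1}(w)$ is the number of halves of $w$ lying in $X$, and $|X_0|+|X_1| = 2|X|$. For a word $\omega \in \F_2^k$ define $X_\omega$ recursively by $X_{\omega i} := (X_\omega)_i$. Both operations preserve inclusion, and $X_1 \subseteq X_0$. Hence $X_\omega$ can only shrink when a digit of $\omega$ is changed from $0$ to $1$. The largest of these sets is $X_{0\dots0} = 2^k\cdot X$.

\begin{lemma}[Compression]\label{compress}
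Let $k \geq 0$. Choose $\xi,\zeta \in \F_2^k$ and $\omega_1 \in \F_2$ uniformly and independently, and put $\omega := (\omega_1,\xi+\zeta) \in \F_2^{k+1}$. Then $\xi,\omega,\zeta$ are uniform and pairwise independent, and
\[ T(X,Y,Z) \leq \E\,\Lambda(X_\xi,Y_\omega,Z_\zeta).\]
\end{lemma}
\proof The independence is clear, and there is equality when $k=0$. By induction it is enough to prove that
\[ \Lambda(X,Y,Z) \leq \tfrac14\sum_{i,j \in \F_2}\Lambda(X_i,Y_{i+j},Z_j).\]
Fix $s,t \in \T$, and suppose that $s$, $s+t$ and $t$ have $n_1$, $n_2$ and $n_3$ halves in $X$, $Y$ and $Z$ respectively. We compare two counts. The first is the number of $(x,z) \in X\times Z$ with $2x=s$, $2z=t$ and $x+z \in Y$. The second is the number of $(i,j)$ with $s \in X_i$, $s+t \in Y_{i+j}$ and $t \in Z_j$. If some $n_l$ is $0$ then both vanish. If some $n_l$ is $2$ then both equal the product of the other two. If all the $n_l$ are $1$ then the first is at most $1$ and the second is $1$. Now integrate over $s$ and $t$.\endproof

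\emph{Remark.} This is an analogue of the usual coordinate compressions for sumsets \cite{bl,gt}. Bounding each piece of a set by the function $R$ is also the approach taken, for residue classes in $\Z$, in \cite{rsxzz}.

\section{A bound valid at all densities}

Here we estimate the compressed count by Fourier analysis and deduce Theorem \ref{allthm}.

Let $A$ be a dyadic set of depth $d$ and measure $\alpha>0$, and write $a_\omega := |A_\omega|$. Each operation lowers the depth by one. So $f(\omega) := a_\omega$ is a decreasing function from $\F_2^d$ to $\{0,1\}$, of mean $\alpha$. We regard it as a function of digits $\omega_1,\omega_2,\dots$ which ignores all but the first $d$. For a finite set $S$ of positive integers put
\[ \hat f(S) := \E f(\omega)(-1)^{\sum_{j\in S}\omega_j}, \qquad c(S) := |\hat f(S)|/\alpha, \qquad \mu(S) := \alpha\, c(S)^2.\]
Then $c(S) \leq 1$, and $\mu$ is a probability measure with $\mu(\emptyset)=\alpha$. Writing $S+1 := \{j+1 : j \in S\}$, Lemma \ref{compress} with $k=d$ gives
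\begin{equation}\label{fourier}
\frac{T(A)}{\alpha^2} \leq \frac{1}{\alpha^2}\sum_S \hat f(S)^2\hat f(S+1) \leq \sum_S \mu(S)c(S+1).
\end{equation}

Let $p_j$ be the proportion of the support of $f$ on which $\omega_j=1$. We call $\phi_j := 1-2p_j$ the \emph{bias} of the $j$th digit. Since $f$ is decreasing,
\begin{equation}\label{bias}
c(S) \leq \frac{1}{2\alpha}\E|f(\omega)-f(\omega+e_j)| = \phi_j \qquad (j \in S),
\end{equation}
where $e_j$ is the $j$th basis vector.

\begin{lemma}[Biased digits carry Fourier mass]\label{influence}
For distinct $j_1,\dots,j_r$ we have
\[ \mu\{S : S \cap \{j_1,\dots,j_r\} \neq \emptyset\} \geq \sum_{i=1}^r 2^{-i}\phi_{j_i}.\]
\end{lemma}
\proof Let $f_J$ be the average of $f$ over the digits in $J$. By Parseval's identity, the sets meeting $J$ have total mass $G(J) := \E f_J(1-f_J)/\alpha$. For $j \notin J$ write $f_J = u+(-1)^{\omega_j}v$, where $u = f_{J\cup\{j\}}$. Then $v$ does not depend on $\omega_j$, and $\E v = \alpha\phi_j$. Hence
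\[ \alpha\big(2G(J\cup\{j\})-G(J)-\phi_j\big) = \E(u-v)(1-u-v) \geq 0,\]
and the lemma follows by induction.\endproof

\begin{lemma}\label{fourteen}
For non-negative $g_0,\dots,g_r$ we have
\[ Q(g) := \sum_{i<l}2^{-(l-i+1)}g_ig_l \leq \tfrac1{14}\Big(\sum_i g_i\Big)^2.\]
\end{lemma}
\proof Let $\varpi := (1+\sqrt{-7})/2$ and $z := \varpi/\overline{\varpi}$. Then $\varpi^s-\overline{\varpi}^s = u_s\sqrt{-7}$, where $u_0=0$, $u_1=1$ and $u_{s+1}=u_s-2u_{s-1}$. For $s \geq 1$ the integer $u_s$ is odd, so $|z^s-1|^2 \geq 7\cdot2^{-s}$. Therefore
\[ 14Q(g) \leq \sum_{i<l}|z^l-z^i|^2g_ig_l = \Big(\sum_i g_i\Big)^2-\Big|\sum_i g_iz^i\Big|^2,\]
as required.\endproof

The biases are eventually zero. We now show that their descent to zero forces a loss in \eqref{fourier}. The parameters $\kappa$ and $\gamma$ are needed only in the next section.

\begin{proposition}[The final descent]\label{descent}
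Let $0<\kappa\leq1$ and $\gamma \geq 0$, and let $\mathcal{B}$ be the family of sets $S$ with $\max(c(S),c(S+1))>\kappa$. Then for some $M \in [0,\kappa]$ we have
\begin{multline*}
\sum_S\mu(S)\min(c(S+1),\kappa)+\gamma\mu(\mathcal{B})\\
\leq \alpha\kappa+(1-\alpha)M-\tfrac12M^2+\tfrac1{14}(M-2\gamma)_+^2+\gamma.
\end{multline*}
\end{proposition}
\proof Put $\phi_j' := \min(\phi_j,\kappa)$ and $M := \max_j\phi_j'$. If $M=0$ the claim is immediate from \eqref{bias}. Otherwise let $j_0<\dots<j_r$ be the indices $j$ such that $\phi'_j>\phi'_l$ for all $l>j$. Put $t_i := \phi'_{j_i}$, $t_{r+1} := 0$ and $g_i := t_i-t_{i+1}$. Then $M=t_0>t_1>\dots>t_{r+1}$, and $\phi_j \leq t_{i+1}$ for all $j>j_i$.

Suppose that $t_{i+1}<t<t_i$. By \eqref{bias}, a set with $c(S+1)>t$ avoids $j_i,\dots,j_r$. By Lemma \ref{influence}, the non-empty sets of this kind have mass at most
\[ 1-\alpha-\sum_{l\geq i}2^{-(l-i+1)}t_l = 1-\alpha-\sum_{l \geq i}\big(1-2^{-(l-i+1)}\big)g_l.\]
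Integrating over $0<t<M$ and adding the term $S=\emptyset$, we obtain
\[ \sum_S\mu(S)\min(c(S+1),\kappa) \leq \alpha\kappa+(1-\alpha)M-\tfrac12M^2+Q(g).\]
If $r \geq 1$ then no member of $\mathcal B$ contains $j_1$. So in all cases $\mu(\mathcal B) \leq 1-t_1/2$.

It remains to show that $Q(g) \leq \frac1{14}M'^2+\gamma t_1/2$, where $M' := (M-2\gamma)_+$. Put $g_i' := \min(t_i,M')-\min(t_{i+1},M')$. If $g_i'>0$ then $g'_l=g_l$ for all $l>i$, and so
\[ Q(g)-Q(g') \leq \tfrac14\sum_{i<l}(g_i-g_i')g_l \leq \tfrac14\cdot2\gamma\cdot t_1.\]
Applying Lemma \ref{fourteen} to $g'$ completes the proof.\endproof

\emph{Proof of Theorem \ref{allthm}.} Take $\kappa=1$ and $\gamma=0$. By \eqref{fourier}, a dyadic set of measure $\alpha>0$ satisfies
\[ T(A)/\alpha^2 \leq \alpha+(1-\alpha)M-\tfrac37M^2 \leq \alpha+\tfrac7{12}(1-\alpha)^2.\]
By approximation the same is true of measurable sets, and Lemma \ref{transfer} gives the upper bound in $\Z/N\Z$. The lower bound follows on applying this to the complement, since $T_3(A)+T_3(A^c) = (\alpha^3+(1-\alpha)^3)N^2$. Finally, $\alpha+\frac7{12}(1-\alpha)^2 \leq \frac{16}{27}$ for $0 \leq \alpha \leq 1/3$, and intervals show that $M_3(\alpha) \geq \alpha^2/2$.\hfill$\Box$

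\section{Biased digits and 3APs}

We keep the notation of the previous section, and put $\ell_j := |2^j\cdot A|$. Thus $a_\omega \leq \ell_j$ for every $\omega \in \F_2^j$, and $\ell_j \leq \ell_{j+1} \leq 2\ell_j$. We first show that two consecutive biased digits give the sharp bound, provided that they occur while $\ell_j \leq 1/2$. The rest of the section is devoted to finding such digits.

\begin{lemma}[Two biased digits]\label{twodigits}
If $j \geq 2$ and $\ell_j \leq 1/2$ then
\[ T(A)/\alpha^2 \leq \tfrac12-p_j\big(\phi_{j-1}+\tfrac74\phi_j-\tfrac74\big).\]
\end{lemma}
\proof Write $p := p_j$, and let $q$ be the proportion of the support of $f$ on which $(\omega_j,\omega_{j+1})=(0,1)$. Apply Lemma \ref{compress} with $k=j$, recalling that $\omega_j=\xi_{j-1}+\zeta_{j-1}$ and $\omega_{j+1}=\xi_j+\zeta_j$. We split the expectation into four parts. In the first three we bound $\Lambda$ by a product of two measures and use pairwise independence.

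\emph{Case 1: $\omega_j=1$.} One of $\xi_{j-1},\zeta_{j-1}$ is $1$, so the contribution is at most $2pp_{j-1}\alpha^2$.

\emph{Case 2: $\omega_j=0$ and $\omega_{j+1}=1$.} One of $\xi_j,\zeta_j$ is $1$, so the contribution is at most $2pq\alpha^2$.

\emph{Case 3: $\omega_j=\omega_{j+1}=0$ and $\xi_j=\zeta_j=1$.} The contribution is at most $p^2\alpha^2$.

\emph{Case 4: $\omega_j=\omega_{j+1}=\xi_j=\zeta_j=0$.} For a uniform $\tau \in \F_2^{j-1}$ put $u := a_{\tau0}$ and $v := a_{\tau00}/2$. Then $v \leq u$, $\E u = 2(1-p)\alpha$ and $\E v = 2(1-p-q)\alpha$. Let $v'$ be an independent copy of $v$. Since $\ell_j \leq 1/2$, parts (i) and (ii) of Lemma \ref{riesz} bound the contribution by $\frac18\E R(u,2v',u)$. By parts (iii) and (iv), this is at most
\begin{align*}
\tfrac18\E\big(R(v,2v',v)+2v'(u-v)\big) &= \tfrac18\big(2\,\E u\,\E v-(\E v)^2\big)\\
&= \tfrac12\big((1-p)^2-q^2\big)\alpha^2.
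\end{align*}

Adding the four parts and using $2pq-\frac12q^2 \leq 2p^2$, we get
\[ T(A)/\alpha^2 \leq \tfrac12-p\big(1-2p_{j-1}-\tfrac72p\big),\]
which is the stated bound.\endproof

From now on $\epsilon$ is a sufficiently small positive absolute constant. We call a dyadic set $A$ of depth $d$ \emph{robust} if every cell $I \subseteq A$ of length $2^{-d}$ satisfies
\begin{equation}\label{robust}
2T(I,A,A)+T(A,I,A) \geq (1-2\epsilon)|A||I|.
\end{equation}
For robust sets we can control the digits which come too late for Lemma \ref{twodigits}.

\begin{lemma}[Late digits]\label{late}
Let $A$ be robust, with $0<\alpha\leq1/500$. Let $k$ be the largest integer such that $\ell_k \leq \frac12-\epsilon$. Then
\[ \sum_{S \cap [k]=\emptyset}\big(c(S)-\tfrac{51}{80}-\epsilon\big)_+ \leq \tfrac{36}{5}+O(\epsilon).\]
\end{lemma}
\proof Write $\ell := \ell_k$, and note that $1 \leq k<d$ and $\ell>\frac14-\epsilon$. We first show that a good part of the mass of $f$ comes from words $\xi \in \F_2^k$ for which $a_\xi$ is comparable to $\ell$.

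Translation by $2^{-k}$ permutes the cells. Form $X$ by choosing one cell of $A$ from each orbit which contains one. Then $|X|=2^{-k}\ell$, and for $\xi \in \F_2^k$ the set $X_\xi$ has measure $\ell$ if $\xi=0$ and is empty otherwise. Sum \eqref{robust} over the cells of $X$. Bound $T(X,A,A)$ by Lemma \ref{compress} at level $k$, and $T(A,X,A)$ by the same lemma at level $k-1$. Writing $\Psi(a) := R(a,\ell,a)$ and using parts (i) and (ii) of Lemma \ref{riesz}, we find that
\[ (1-2\epsilon)\alpha\ell \leq \sum_{i=k-1}^{k+1}\E_{\omega\in\F_2^i}\Psi(a_\omega) \leq \E_{\xi\in\F_2^k}\big(2\Psi(a_\xi)+\tfrac12\Psi(2a_\xi)\big).\]
The second inequality holds because $\Psi$ is convex, $\Psi(0)=0$ and $a_{\omega0}+a_{\omega1}=2a_\omega$. Define $w$ by $2\Psi(a)+\frac12\Psi(2a) = \ell a\,w(a/\ell)$, so that
\begin{equation}\label{long}
\E_\xi\, a_\xi w(a_\xi/\ell) \geq (1-2\epsilon)\alpha.
\end{equation}
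The function $w$ is increasing, it satisfies $w(t) \leq 4t$, and $w(t)=3-\frac5{8t}$ for $t \geq \frac12$.

Next let $F := f_{[k]}$ be the average of $f$ over the first $k$ digits. Put $\eta := 18\alpha/(5\ell)$ and $F' := \min(F,\eta)$. The function
\[ g(s) := \min(s,\eta)-\frac{\min(s,\eta)^2}{2\eta}\]
is concave. Also $F$ is a convex combination of the functions $(\alpha/a_\xi)f(\xi,\cdot)$ with $a_\xi \neq 0$, the weights being $2^{-k}a_\xi/\alpha$. So Jensen's inequality gives
\[ \E g(F) \geq \E_\xi\frac{a_\xi^2}{\alpha}\,g\Big(\frac{\alpha}{a_\xi}\Big) = \E_\xi\, a_\xi v(a_\xi/\ell),\]
where $v(t) := \frac95t$ for $t \leq \frac5{18}$ and $v(t) := 1-\frac5{36t}$ otherwise.

We claim that $v \geq \frac{29}{80}w$ on $[0,1]$. The function $v$ is concave and increasing, and $v(\frac25)=\frac{47}{72}>\frac{29}{80}\cdot\frac74$. This proves the claim on $[0,\frac25]$, where $w(t) \leq 4t$, and on $[\frac25,\frac12]$, where $w \leq \frac74$. On $[\frac12,1]$ both functions are affine in $1/t$, and $v(1)=\frac{31}{36}>\frac{29}{80}\cdot\frac{19}{8}$. The claim follows.

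Combining these facts with \eqref{long}, we may write
\[ \E F' = \big(\tfrac{29}{80}-\epsilon+\sigma\big)\alpha, \qquad\mbox{where}\qquad \sigma\alpha \geq \frac{\E F'^2}{2\eta}>0.\]
If $S \cap [k]=\emptyset$ then $|\hat f(S)| = |\hat F(S)| \leq \alpha-\E F'+|\widehat{F'}(S)|$, and hence
\[ \big(c(S)-\tfrac{51}{80}-\epsilon\big)_+ \leq \Big(\frac{|\widehat{F'}(S)|}{\alpha}-\sigma\Big)_+ \leq \frac{\widehat{F'}(S)^2}{4\sigma\alpha^2}.\]
By Parseval's identity the sum over $S$ is at most $\eta/(2\alpha) = 9/(5\ell)$.\endproof

\begin{proposition}[Robust sets]\label{key}
Let $A$ be robust, with $0<\alpha\leq1/500$ and $T(A) \geq (1-\epsilon)\alpha^2/2$. Then there is $j \geq 2$ such that $\ell_j \leq \frac12-\epsilon$ and
\[ T(A) \leq (\tfrac12-\epsilon p_j)\alpha^2.\]
\end{proposition}
\proof Let $k$ be as in Lemma \ref{late}. If the conclusion fails then, by Lemma \ref{twodigits},
\begin{equation}\label{unbiased}
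\phi_{j-1}+\tfrac74\phi_j \leq \tfrac74+\epsilon \qquad (2 \leq j \leq k).
\end{equation}
We shall apply Proposition \ref{descent} with $\kappa := \frac58+\epsilon$ and $\gamma := \frac4{125}$, so we must bound the part of \eqref{fourier} which that proposition omits.

Call $S$ \emph{late} if $S \cap [k]=\emptyset$. Call it \emph{heavy} if it is late or if $c(S)>\frac{21}{32}$, and \emph{light} otherwise. Let $x := c(S)$ and $y := c(S+1)$, and suppose that $y>\kappa$. We claim that
\begin{equation}\label{charge}
x^2(y-\kappa) \leq \gamma x^2 1_{S \text{ light}}+\gamma y^2 1_{S+1\text{ heavy}}+\big(y-\tfrac{51}{80}-\epsilon\big)_+1_{S+1\text{ late}}.
\end{equation}
If $S+1$ is late, this holds because $x \leq 1$ and $\gamma y^2 \geq \frac1{80}$. Otherwise \eqref{bias} and \eqref{unbiased} give $x+\frac74y' \leq \frac74$, where $y' := y-\epsilon>\frac58$. Thus $x<\frac{21}{32}$ and $S$ is light. If $y \leq \frac{21}{32}$ then $y-\kappa<\frac1{32}<\gamma$, which suffices. If not, then $S+1$ is heavy. Writing $r := x/y'$ we have $y' \leq 7/(7+4r)$, and so
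\[ x^2(y-\kappa) \leq \frac{r^2(21-20r)}{8(7+4r)}y'^2 \leq \gamma(1+r^2)y'^2 \leq \gamma(x^2+y^2).\]
The middle inequality follows from the identity
\begin{multline*}
128(7+4r)(1+r^2)-500r^2(21-20r)\\ = (12r-7)^2(73r+18)+(68r^2-41r+14),
\end{multline*}
whose right-hand side is positive for $r \geq 0$. This proves \eqref{charge}.

Multiply \eqref{charge} by $\alpha$ and sum over all $S$ with $c(S+1)>\kappa$. For such $S$, both $S$ and $S+1$ belong to $\mathcal B$. No set is both light and heavy, so Lemma \ref{late} gives
\[ \sum_S\mu(S)(c(S+1)-\kappa)_+ \leq \gamma\mu(\mathcal B)+\tfrac{36}{5}\alpha+O(\epsilon).\]
The bound in Proposition \ref{descent} is increasing in $M$ on $[0,\kappa]$. Therefore \eqref{fourier} yields
\[ \frac{T(A)}{\alpha^2} \leq \kappa-\tfrac12\kappa^2+\tfrac1{14}(\kappa-2\gamma)^2+\gamma+\tfrac{36}{5}\alpha+O(\epsilon) \leq 0.4986+O(\epsilon).\]
For small $\epsilon$ this contradicts the hypothesis.\endproof

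\section{An approximate structure theorem}

We next show that a nearly extremal set has a dilate which lies almost entirely in a short arc. In this section and the next we work with sequences of sets, and $o(1)$ denotes a quantity tending to zero along the sequence. We need the following special case of a theorem of Tao \cite[Theorem 1.5]{tao}.

\begin{theorem}[Inverse theorem]\label{inverse}
For each $\rho>0$ there is $\delta>0$ with the following property. Suppose that $U \subseteq \T$ satisfies $\min(|U|,1-2|U|) \geq \rho$ and $|\{1_U*1_U \geq \delta\}| \leq 2|U|+\delta$. Then there are an integer $r \neq 0$ and an arc $I$ such that $U$ differs from $\{x : rx \in I\}$ by a set of measure at most $\rho$.
\end{theorem}

\begin{lemma}\label{approx}
Suppose that $A$ runs through dyadic sets of measure at most $1/500$, with $|A| \to \alpha>0$ and $T(A) \geq \alpha^2/2-o(1)$. Then there are integers $r \neq 0$ and arcs $I$, of length at most $(1-\epsilon)/4$, such that $|\{x \in A : rx \notin I\}| = o(1)$.
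\end{lemma}
\proof We may take the depth $d$ of $A$ to tend to infinity. Among all unions $B$ of cells of $A$, choose one maximising
\[ \Phi(B) := T(B)-\tfrac12(1-\epsilon)|B|^2.\]
Then $|B|^2 \geq \Phi(B) \geq \Phi(A) \geq \epsilon\alpha^2/2-o(1)$. For each cell $J \subseteq B$, maximality gives
\[ 2T(J,B,B)+T(B,J,B) \geq T(B)-T(B\setminus J) \geq (1-\epsilon)\big(|B|-\tfrac12|J|\big)|J|,\]
so $B$ is eventually robust. Let $j$ be given by Proposition \ref{key} for $B$, with $p_j$ and $\ell_j$ now referring to $B$. Then $\Phi(B) \leq \epsilon(\frac12-p_j)|B|^2$. Comparing the two bounds for $\Phi(B)$, we see that
\[ |B| = \alpha+o(1), \qquad p_j=o(1), \qquad T(B)=\alpha^2/2+o(1).\]

Put $h := \E_{\xi\in\F_2^{j-1}}1_{B_\xi}$. Thus $h(w)$ is the proportion of the solutions of $2^{j-1}x=w$ which lie in $B$. The events $w \in B_\xi$ are decreasing in $\xi$, and by Harris's inequality \cite{harris} any two decreasing events on the cube are non-negatively correlated. Hence
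\[ \int h(w)h(w+\tfrac12)\,dw \leq \E_\xi|B_\xi\cap(B_\xi+\tfrac12)| = 2p_j|B| = o(1).\]
It follows that $h'(w) := (h(w)-h(w+\frac12))_+$ satisfies $\|h-h'\|_1=o(1)$. For $0<s<1$ let $U_s := \{h'>s\}$ and $u_s := |U_s|$. The set $U_s$ is disjoint from $U_s+\frac12$, and $2\cdot U_s \subseteq 2^j\cdot B$. So $2u_s = |2\cdot U_s| \leq \frac12-\epsilon$.

Apply Lemma \ref{compress} with $k=j-1$. Bounding the product of three indicator functions by a product of two, and using pairwise independence, we obtain
\begin{align*}
T(B) &\leq \iint\min\big(h(x),h(2y-x)\big)h(y)\,dx\,dy\\
&= \frac12\int_0^1\!\!\int_0^1\Lambda(U_s,2\cdot U_t,U_s)\,ds\,dt+o(1).
\end{align*}
The last integrand is at most $R(u_s,2u_t,u_s)$. By Lemma \ref{riesz} (iv), the integral of this upper bound is $(\int h')^2 = \alpha^2+o(1)$. Thus the difference between the two has integral $o(1)$.

For fixed $\delta>0$, the pairs $(s,t) \in (0,\delta)^2$ with $|u_s-u_t| \leq \delta$ have measure $\gg\delta^3$. Letting $\delta$ tend to zero slowly, we find $s,t=o(1)$ such that $u_t=u_s+o(1)$ and
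\[ \Lambda(U_s,2\cdot U_t,U_s) = R(u_s,2u_t,u_s)-o(1) = u_s^2-o(1).\]
Put $U := U_s$. Then $1_U*1_U$ has integral $o(1)$ outside a set of measure $2|U|+o(1)$. Moreover
\[ |\{x \in B : 2^{j-1}x \notin U\}| = \int_{\T\setminus U}h \leq s+o(1) = o(1),\]
and in particular $\alpha-o(1) \leq |U| \leq \frac14-\frac\epsilon2$. By Theorem \ref{inverse}, $U$ is within $o(1)$ of a set $\{w : r_0w \in I\}$, and necessarily $|I| = |U|+o(1)$. Take $r := 2^{j-1}r_0$.\endproof

\section{Determining the extremal sets}

We now return to $\Z/N\Z$. The last step follows the plan of \cite[\S5]{gs}: points far from a rectifiable set lie in too few progressions. Our interval is longer than the one used there, and we compensate by showing first that the set is nearly symmetric.

\emph{Proof of Theorem \ref{mainthm}.} Standard sets have at least $\lceil n^2/2\rceil$ progressions, and in our range they have exactly this many, since no progression in $E(k,m)$ wraps around. So if the theorem is false there is a sequence of non-standard sets $A \subseteq \Z/N\Z$, with $N \to \infty$, such that $n := |A| \leq N/500$ and $T_3(A) \geq n^2/2$. By Theorem \ref{gsthm} we may assume that $n/N \to \alpha>0$.

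Dilate $A$ as in Lemma \ref{transfer}, and apply Lemma \ref{approx} to a dyadic subset of $A^*$ of measure $|A^*|-o(1)$. The resulting integer $r$ is eventually not a multiple of $N$, since otherwise only a proportion $|I|$ of $A^*$ would be mapped into $I$. By averaging there is $t \in [0,1)$ such that $r(a+t)/N \in I$ for all but $o(n)$ elements $a \in A$. Replace $A$ by $r\cdot A$.

After passing to a subsequence, the uniform measures on the sets $\{a/N : a \in A\}$ converge weakly to a probability measure $\lambda$ on $\T$. It has a density $\psi \leq 1/\alpha$, and it is supported in an arc of length less than $1/4$. Translating $A$, we may assume that the shortest such arc is $[-b,b]$, where $0<b<1/8$.

\emph{Step 1: $\lambda$ is symmetric, and $0$ lies in its support.} Define the continuous function
\[ \rho(u) := \int\min\big(\psi(x),\psi(2u-x)\big)\,dx.\]
Dividing the circle into short arcs $J$, and comparing the numbers of points in $J$ and in $2a/N-J$, we see that
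\[ |A\cap(2a-A)| \leq (\rho(a/N)+o(1))n\]
uniformly in $a$. Summing over $a \in A$ gives $\int\rho\,d\lambda \geq \frac12$.

On the other hand, let $H(u) := \lambda([-b,u])$ for $u \in [-b,b]$. Then $\rho \leq 2\min(H,1-H)$ on this arc, and the right-hand side has $\lambda$-integral $\frac12$. So equality holds throughout the support of $\lambda$. The least $u_0$ with $H(u_0)=\frac12$ lies in the support, and hence $\rho(u_0)=1$. This means that $\lambda$ is symmetric about $u_0$, which forces $u_0=0$.

\emph{Step 2: outlying points.} Fix $0<\delta<b$ with $b+3\delta<1/8$. By Step 1,
\[ \lambda([\delta,b]) = \lambda([-b,-\delta]) = \tfrac12-\theta\]
for some $\theta>0$. Let
\[ A' := \{a \in A : \|2a/N\| \leq 2b+6\delta\}, \qquad e := |A\setminus A'| = o(n).\]
Take $a \in A\setminus A'$ and represent $a/N$ by $u \in [-\frac12,\frac12]$, so that $|u|>b+3\delta$. In all but $o(n)$ of the 3APs containing $a$, the other two terms lie in $[-b-\delta,b+\delta]$ after division by $N$. In such a progression $a$ cannot be the middle term. If it is an end term then $u=2y-z$ as real numbers, where $y$ is the middle term and $z$ the other end. So $y$ has the same sign as $u$, and $|y|>\delta$. Consequently $a$ lies in at most $(1-2\theta+o(1))n$ progressions.

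The set $2\cdot A'$ lies in $(-N/4,N/4)$, so its 3APs are those of the corresponding set of integers. The integer case of Theorem \ref{gsthm} now gives, for large $N$,
\[ T_3(A) \leq \frac{(n-e)^2+1}{2}+(1-\theta)en = \frac{n^2}{2}+\frac{e^2+1}{2}-\theta en.\]
Since $e=o(n)$ and $T_3(A) \geq n^2/2$, we must have $e=0$. Thus $A=A'$, and the integer case of Theorem \ref{gsthm} shows that $A$ is standard. This is a contradiction.\hfill$\Box$

\section{Some remarks on larger densities}\label{remarks-sec}

The examples in \cite[\S6]{gs} show that
\[ M_3(\alpha) \geq \tfrac12\alpha^2+\tfrac1{12}(3\alpha-1)^2 \qquad (1/3 \leq \alpha \leq 2/3).\]
So the first density at which $M_3(\alpha)$ departs from $\alpha^2/2$ lies between $1/500$ and $1/3$. Whether it equals $1/3$ remains open. At density one half, the same examples and Theorem \ref{allthm} give
\[ \tfrac{17}{192} \leq m_3(\tfrac12) \leq \tfrac{20}{192},\]
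whereas Pollard's theorem gives the lower bound $\frac{12}{192}$.

The inequality \eqref{fourier} cannot by itself yield the constant $\frac12$. For $d \geq 3$, let $A$ be the union of an arc of length $2^{-d}$ centred at $0$ and an arc of half that length centred at $\frac12$. Then $T(A)=\alpha^2/2$, but the right-hand side of \eqref{fourier} equals $5/9$. This is why the compression has to be stopped early in Lemma \ref{twodigits}. The error from the digits after that point, estimated in Lemma \ref{late}, is what restricts the density in Theorem \ref{mainthm}.

Finally, our use of limits means that we have not obtained an explicit bound for how large $N$ must be.

\end{document}
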